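\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Inverse cyclotomic coefficients]{Inverse Cyclotomic Coefficients: The Maximum Gap in the Ternary Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximum gap of the inverse cyclotomic polynomial $\Psi_{pqr}$ for all odd primes $p<q<r$, completing a partial evaluation by Hong, Lee, Lee and Park (2012). Their formula fails exactly when $qr<(p-1)(q+r)$, and the number of failures with $pqr\le x$ is asymptotic to $\frac34\pi^2x/(\log x)^3$. Camburu, Ciolan, Luca, Moree and Shparlinski (2016) had placed the order of this number between $x/(\log x)^3$ and $x/(\log x)^2$.
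\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi_n(Z)$ be the $n$th cyclotomic polynomial. Its cofactor
$$
\Psi_n(Z)=(Z^n-1)/\Phi_n(Z)
$$
is the $n$th \emph{inverse cyclotomic polynomial}, see~\cite{Mor1}. An integer is \emph{ternary} if it is a product of three distinct odd primes. For ternary $n=pqr$ we have
\begin{equation}
\label{eq:Psi}
\Psi_n(Z)=\frac{(Z-1)(Z^{pq}-1)(Z^{pr}-1)(Z^{qr}-1)}{(Z^p-1)(Z^q-1)(Z^r-1)}.
\end{equation}

The \emph{gaps} of a polynomial $f$ are the differences between consecutive exponents occurring in $f$, and $g(f)$ denotes the largest of them. Hong, Lee, Lee and Park~\cite{HLLP} were led to $g(\Phi_n)$ and $g(\Psi_n)$ by a question on elliptic curve pairings. Much has since been learned about the gaps of $\Phi_n$, see~\cite{AAHL,Bach,CCLMS,Mor2,Zheng} and the survey~\cite{Sanna}. For $\Psi_n$ the first nontrivial case is that of ternary $n$, and here the maximum gap has been known only outside an exceptional set, see~\cite{AHL,CCLMS,HLLP}.

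In this paper we settle the ternary case. Two ideas are borrowed from proofs of the identity $g(\Phi_{pq})=p-1$. One is multiplication by $\Phi_p$, due to Kaplan (see~\cite[Section~2.1]{CCLMS}), and the other is the passage to a numerical semigroup, due to Moree~\cite{Mor2}. They lead to the question of when an initial segment of the semigroup generated by $q$ and $r$ is equidistributed modulo $p$. We answer it by means of the three distance theorem. Related properties of arithmetic progressions modulo $p$ underlie Bachman's description~\cite{Bach} of the gaps of $\Phi_{pq}$. The results are stated in Section~\ref{sec:main} and compared with earlier ones in Section~\ref{sec:recap}.

Throughout, $p<q<r$ are odd primes and
$$
n=pqr,\qquad h=q-p,\qquad \zeta=\exp(2\pi i/p).
$$
The constants implied by $O$ and $\ll$ are absolute. For a set $\mathcal A$ of positive integers we put $\mathcal A(x)=\mathcal A\cap[1,x]$.

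\section{Maximum gap}

\subsection{Definitions and background}

Put $\lambda=2n/p-\deg\Psi_n$. Then
\begin{equation}
\label{eq:lambda}
\lambda-(p-1)=qr-(p-1)(q+r)=(h+1)r-(p-1)q.
\end{equation}
This number is odd, so $\lambda\ne p-1$. By~\cite[Theorem~3]{HLLP},
\begin{equation}
\label{eq:HLLP}
\max\{p-1,\lambda\}\le g(\Psi_n)<\lambda+2p(q+r).
\end{equation}
Computations in~\cite[Remark~1]{HLLP} show that the lower bound is occasionally not attained, and improving the upper bound is posed there as an open problem. Consider the sets of ternary integers
\begin{align*}
\cR_3&=\{n:~q<4(p-1),\ r<p^2\},\\
\cE_3&=\{n:~g(\Psi_n)\ne\lambda\},\\
\cE_4&=\{n:~qr<(p-1)(q+r)\}.
\end{align*}
By~\eqref{eq:HLLP} and~\cite[Theorem~2]{HLLP} we have $\cE_4\subseteq\cE_3\subseteq\cR_3$. Ambrosino, Hong and Lee~\cite[Theorem~6]{AHL} give another sufficient condition for $g(\Psi_n)=\lambda$, namely $\lambda\ge n/(2p)$, which extends to any number of prime factors.

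The main result on gaps of Camburu, Ciolan, Luca, Moree and Shparlinski~\cite[Section~2.2]{CCLMS} is the formula
\begin{equation}
\label{eq:oldR}
\#\cR_3(x)=\frac{c_0x}{(\log x)^2}+O\left(\frac{x\log\log x}{(\log x)^3}\right),
\qquad c_0=(1+\log4)\log4 .
\end{equation}
They also find the order of $\#\cE_4(x)$ and deduce that
\begin{equation}
\label{eq:oldE}
\frac{x}{(\log x)^3}\ll\#\cE_3(x)\ll\frac{x}{(\log x)^2}.
\end{equation}
We know of no later improvement of these estimates. Other sets of ternary integers are counted in~\cite{LMOSS}.

\subsection{Main results}
\label{sec:main}

Let $[k]_r$ be the residue of $k$ modulo $r$ in $(-r/2,r/2)$. We call $(p,q,r)$ \emph{special} if $qr<(p-1)(q+r)$ and the $p$ integers
\begin{equation}
\label{eq:res}
[iq]_r,\qquad |i|<p/2,
\end{equation}
are pairwise incongruent modulo $p$. We also put
$$
\Delta=r-2\max_{|i|<p/2}\bigl|[iq]_r\bigr|.
$$

\begin{theorem}
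\label{thm:gap}
For all odd primes $p<q<r$ we have
$$
g(\Psi_{pqr})=
\begin{cases}
\lambda&\text{if } qr>(p-1)(q+r),\\
p-1+\Delta&\text{if $(p,q,r)$ is special},\\
p-1&\text{otherwise}.
\end{cases}
$$
In particular, $\cE_3=\cE_4$.
\end{theorem}

The special triples can be listed, which gives $g(\Psi_n)$ in closed form.

\begin{theorem}
\label{thm:list}
Suppose that $qr<(p-1)(q+r)$. Then $(p,q,r)$ is special if and only if it belongs to one of the following families, where $\varepsilon,m\in\{-1,1\}$.
\begin{itemize}
\item[(I)] $M=2h+2\varepsilon+m$ divides $2p-q$, and $Mr=(p+\varepsilon)q+mp$. Here
$$g(\Psi_n)=q-1+(2p-q)/M.$$
\item[(II)] $M=2h-\varepsilon-2m$ divides $2q-p$, and $Mr=(p+\varepsilon)q+mp$. Here
$$g(\Psi_n)=p-1+(2q-p)/M.$$
\item[(III)] $r=2p\pm1$, and $2(r-p)/(r-q)$ is an odd integer. Here
$$g(\Psi_n)=p+(r-q)/2.$$
\item[(IV)] $(q,r)=(2p-3,2p-1)$, or $(q,r)=(2p-7,2p-3)$ with $p\equiv1\pmod4$. Here $g(\Psi_n)=p$.
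\end{itemize}
\end{theorem}

\begin{cor}
\label{cor:bound}
For every ternary $n$ we have
$$
g(\Psi_n)\le\max\left\{\frac{4p+1}{3},\lambda\right\}.
$$
Moreover, $g(\Psi_n)=\max\{p-1,\lambda\}$ for all but $O(x^{1/3}\log x)$ ternary $n\le x$.
\end{cor}

By (III), we have $g(\Psi_n)=(4p+1)/3>\lambda$ whenever $p>5$, $q=(4p+1)/3$ and $r=2p+1$ are all prime. This happens for $p=23,53,113$, and it happens infinitely often if the prime $3$-tuple conjecture holds.

Finally, we close the gap in~\eqref{eq:oldE} and sharpen~\eqref{eq:oldR}.

\begin{theorem}
\label{thm:count}
We have
\begin{align*}
\#\cE_3(x)&=\frac{3\pi^2}{4}\int_2^x\frac{dt}{(\log t)^3}+O\left(\frac{x}{(\log x)^5}\right),\\
\#\cR_3(x)&=\frac{c_0x}{(\log x)^2}+\frac{\bigl(2c_0-25(\log2)^2\bigr)x}{(\log x)^3}+O\left(\frac{x}{(\log x)^4}\right).
\end{align*}
\end{theorem}

\begin{rem}
The special triples with $p\le23$ are as follows.
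$$
\begin{array}{c|c|c||c|c|c}
(p,q,r)&\text{family}&g(\Psi_n)&(p,q,r)&\text{family}&g(\Psi_n)\\ \hline
(7,11,13)&\mathrm{IV}&7&(17,19,41)&\mathrm{II}&19\\
(11,13,29)&\mathrm{II}&13&(19,23,79)&\mathrm{I}&25\\
(13,17,31)&\mathrm{II}&15&(23,31,47)&\mathrm{I,\ III}&31\\
(13,19,23)&\mathrm{IV}&13&(23,31,59)&\mathrm{II}&25
\end{array}
$$
For each $p$ their number agrees with the last column of the computed table in~\cite[Remark~1]{HLLP}. (For $p=17,19,23$ the two preceding columns of that table are off by one. They allow for $24,19,29$ elements of $\cE_3$, whereas $\cE_4$ already supplies $25,20,30$.)
\end{rem}

\section{Long gaps and numerical semigroups}

\subsection{Balanced cuts}
\label{sec:cuts}

Let $b$ be an integer with $0<b<r$ and $p\nmid b$. We need the cases $b=q$ and $b=r-q$. For real $k$ put
$$
W_b(k)=\sum_{\substack{i,j\ge0\\ ib+jr\le k}}\zeta^{ib+jr}.
$$
We say that $k$ is \emph{$b$-balanced} if $0\le k<(p-1)b$ and $W_b(k)=0$. To any $k\in[0,(p-1)b)$ we attach the integers
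$$
a=\lfloor r/b\rfloor,\qquad J=\lfloor k/r\rfloor,\qquad N=J+2,\qquad
\ell_j=\left\lfloor\frac{k-jr}{b}\right\rfloor+1\quad(0\le j\le J).
$$
Thus $\ell_j$ is the length of the $j$th row in the triangle of summation, and
$$
p>\ell_0>\dots>\ell_J>0,\qquad \ell_{j-1}-\ell_j\in\{a,a+1\},\qquad \ell_J\le a+1.
$$

Since $\Phi_p$ is irreducible, two multisets of $p$th roots of unity with the same size and the same sum are equal. Multiplying $W_b(k)$ by $1-\zeta^b$, we see that $k$ is $b$-balanced if and only if, as multisets,
\begin{equation}
\label{eq:ends}
\{jr+\ell_jb:~0\le j\le J\}\equiv\{jr:~0\le j\le J\}\pmod p .
\end{equation}

We use the three distance theorem in the following form, see~\cite{Sos,vR}. It is usually stated for irrational rotations. Our case follows by a small perturbation of $\rho/p$, which preserves the cyclic order of the points.

\begin{lemma}
\label{lem:three}
Let $N\ge2$ and let the points $x_t=t\rho$, $0\le t<N$, of the circle $\Z/p\Z$ be distinct. Let $x_{S(t)}$ be the point that follows $x_t$, and let $L(t)$ be the length of the arc from $x_t$ to $x_{S(t)}$. Put $u=S(0)$, $v=S^{-1}(0)$, $A=L(0)$ and $B=L(v)$. Then $u+v\ge N$ and
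$$
(S(t),L(t))=
\begin{cases}
(t+u,\,A)&\text{if } 0\le t<N-u,\\
(t+u-v,\,A+B)&\text{if } N-u\le t<v,\\
(t-v,\,B)&\text{if } v\le t<N.
\end{cases}
$$
In particular, $p=vA+uB$.
\end{lemma}

The next lemma is the key step.

\begin{lemma}
\label{lem:key}
Let $k$ be $b$-balanced.
\begin{itemize}
\item[(i)] We have $\ell_j+\ell_{J-j}=p$ for $0\le j\le J$, and $J$ is odd. Thus $z(J-2j)=2\ell_j-p$ defines an odd function $z$ on the set $\cY$ of odd integers in $[-J,J]$.
\item[(ii)] If $a\ge2$, then at least one of the following holds:
\begin{itemize}
\item[(A)] $z(y)=Ay$ on $\cY$, where $A\ge a$ and $2r\equiv Ab\pmod p$;
\item[(B)] for some $\varepsilon=\pm1$ and $M\in\{J,N\}$ we have $Mr\equiv\varepsilon b\pmod p$, and $e(y)=(p+\varepsilon)y-Mz(y)$ is a permutation of $\cY$.
\end{itemize}
\item[(iii)] If $\ell_J=a+1$, then \textup{(B)} holds with $\varepsilon=-1$ and $M=N$.
\end{itemize}
\end{lemma}

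\begin{proof}
Put $\rho=r/b\in\Z/p\Z$, $x_t=t\rho$, $\ell_{-1}=p$ and $\ell_{J+1}=0$. Consider the arcs
$$
C_j=x_j+[0,\ell_j),\qquad I_j=x_j+[\ell_j,\ell_{j-1}),\qquad 0\le j\le J+1 .
$$
As $W_b(k)=0$, the arcs $C_j$ cover all points of $\Z/p\Z$ equally often, so their translates by $\rho$ give the same covering. For $j\ge1$ the arc $C_{j-1}+\rho$ is the disjoint union of $C_j$ and $I_j$. Hence $I_1,\dots,I_{J+1}$ partition $C_0$, and $I_0,\dots,I_{J+1}$ partition $\Z/p\Z$.

By~\eqref{eq:ends}, the initial points of these $N$ nonempty arcs are $x_0,\dots,x_{N-1}$ in some order. So these points are distinct, and $x_j+\ell_j=x_{\tau(j)}$ for a permutation $\tau$ of $\{0,\dots,N-1\}$ fixing $N-1$. Looking at the point that follows $I_j$, we obtain, in the notation of Lemma~\ref{lem:three},
\begin{equation}
\label{eq:orbit}
\begin{gathered}
S(\tau(0))=0,\qquad S(\tau(j))=\tau(j-1)+1\quad(1\le j<N),\\
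L(\tau(j))=\ell_{j-1}-\ell_j\quad(0\le j<N).
\end{gathered}
\end{equation}

Write $t^*=N-1-t$. The reflection $x\mapsto x_{N-1}-x$ sends $x_t$ to $x_{t^*}$, so $S(S(t)^*)=t^*$ and $L(S(t)^*)=L(t)$. We claim that $S(\tau(j))^*=\tau(j^*)$. This is clear for $j=0$. If it holds for some $j<N-1$, then $S(\tau(j^*))=\tau(j)^*$, and~\eqref{eq:orbit} gives
$$
\tau(j^*-1)=\tau(j)^*-1=(\tau(j)+1)^*=S(\tau(j+1))^* .
$$
This proves the claim. Consequently $L(\tau(j))=L(\tau(j^*))$, that is, $\ell_{j-1}-\ell_j=\ell_{J-j}-\ell_{J+1-j}$. Summation gives $p-\ell_j=\ell_{J-j}$. As $p$ is odd, so is $J$, and (i) follows.

Now assume that $a\ge2$ or $\ell_J=a+1$. By~\eqref{eq:orbit} we have $v=\tau(0)\le J$, $B=L(N-1)=\ell_J$, and $L(t)\in\{a,a+1\}$ for $t\ne v,N-1$. In particular $A\in\{a,a+1\}$. Also, $v=J$ unless $B\in\{a,a+1\}$.

\subsubsection*{Case 1: $u+v>N$}
Then $A+B=L(v-1)\le a+1$, so $B=1$. Our assumption forces $a\ge2$, whence $v=J$, $J\rho=-1$ and $p=JA+u$. For $t<J$, Lemma~\ref{lem:three} now gives $S(t)-1-t=p-1-JL(t)$. Starting from $\tau(J)=S(N-1)-1=0$ and using~\eqref{eq:orbit}, we find
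$$
\tau(j)=(J-j)(p-1)-J(\ell_j-1),\qquad 0\le j\le J.
$$
With $\varepsilon=-1$ and $M=J$ this reads $e(J-2j)=2\tau(j)-J$, so (B) holds.

\subsubsection*{Case 2: $u+v=N$ and $B\notin\{a,a+1\}$}
Then $v=J$, $u=2$, $2\rho=A$, and $\ell_{j-1}-\ell_j=A$ for $1\le j\le J$. So (A) holds.

\subsubsection*{Case 3: $u+v=N$ and $B\in\{a,a+1\}$}
Our assumption gives $B\ge2$. Thus $A\ne B$, since otherwise $p=NB$. Put $\varepsilon=A-B=\pm1$. Then $N\rho=\varepsilon$ and $p=NA-\varepsilon u$, so that $S(t)-1-t=\varepsilon(NL(t)-p-\varepsilon)$ for all $t$. Starting from $\tau(J+1)=J+1$, we find
$$
\tau(j)=J+1+\varepsilon\bigl(N\ell_j-(J+1-j)(p+\varepsilon)\bigr).
$$
With $M=N$ this reads $e(J-2j)=\varepsilon(J-2\tau(j))$, so (B) holds.

Finally, if $\ell_J=a+1$, then we are in Case~3 with $\varepsilon=-1$.
\end{proof}

One cut plays a distinguished role. Define an odd integer $J_b\ge-1$ and a half-integer $k_b$ by
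$$
J_br<(p-1)b<(J_b+2)r,\qquad k_b=\frac{(p-1)b+J_br}{2}.
$$

\begin{lemma}
\label{lem:central}
Let $b\in\{q,r-q\}$ and $p\nmid b$. The integers~\eqref{eq:res} are pairwise incongruent modulo $p$ if and only if $W_b(k_b)=0$. Furthermore,
\begin{equation}
\label{eq:Delta}
\Delta=\min\{|xb-yr|:~x\text{ even},\ |x|<p,\ y\text{ odd}\}.
\end{equation}
\end{lemma}

\begin{proof}
The set~\eqref{eq:res} does not change when $q$ is replaced by $b$. For $0\le i<p$ let $w_i$ be the least number $ib+jr$, $j\ge0$, exceeding $k_b$. Since $k_b<(p-1)b<k_b+r$, we have $k_b<w_i<k_b+r$ and
$$
(1-\zeta^r)W_b(k_b)=\sum_{i=0}^{p-1}(\zeta^{ib}-\zeta^{w_i})=-\sum_{i=0}^{p-1}\zeta^{w_i}.
$$
As $J_b$ is odd, $w_i-k_b-r/2=[(i-(p-1)/2)b]_r$, and the first assertion follows. The second holds because the distance from $2ib$ to the nearest odd multiple of $r$ is $r-2|[ib]_r|$.
\end{proof}

\subsection{Applications to $\Psi_{pqr}$}

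A \emph{balanced pair} is a pair $s<s'$ of consecutive elements of the semigroup $\langle q,r\rangle=\{iq+jr:~i,j\ge0\}$ such that $s$ is $q$-balanced. Note that then $s'\le(p-1)q$.

\begin{lemma}
\label{lem:reduce}
The maximum gap $g(\Psi_n)$ is the largest of $p-1$, $\lambda$ and the numbers $p-1+s'-s$, where $(s,s')$ runs over the balanced pairs.
\end{lemma}

\begin{proof}
By~\eqref{eq:Psi},
$$
H=\Phi_p\Psi_n=(Z^{qr}-1)F,\qquad\text{where}\quad F=\sum_{0\le i,j<p}Z^{iq+jr}.
$$
Put $\sigma=\deg F=(p-1)(q+r)$. Reduction modulo $q$ and modulo $r$ shows that the $2p^2$ exponents $iq+jr$ and $qr+iq+jr$ are distinct, so no terms of $H$ cancel.

Call two consecutive exponents $s<s'$ of a polynomial a \emph{break} if the sum of its terms of degree at most $s$ vanishes at $\zeta$. If we split $\Psi_n$ at a gap of length at least $p$ and multiply by $\Phi_p$, the two parts stay apart, and we get a break of $H$. Conversely, both parts of $H$ at a break are divisible by $\Phi_p$. So the gaps of $\Psi_n$ of length at least $p$ are exactly the numbers $p-1+s'-s$, where $(s,s')$ is a break of $H$.

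Every balanced pair is a break of $H$. In view of~\eqref{eq:HLLP}, it remains to show that for each break of $H$ the difference $s'-s$ is at most $\lambda-p+1$ or at most the difference of some balanced pair. The polynomial $F$ is reciprocal, $H$ is antireciprocal, and both vanish at $\zeta$. Hence the breaks of each are placed symmetrically, and we may assume that $s<(qr+\sigma)/2$.

\subsubsection*{Case 1: $s\ge qr$}
We show that this is impossible. The integers $k=s-qr$ and $k'=\sigma-1-s$ are nonnegative, and
\begin{equation}
\label{eq:kk}
k+k'=(p-1)q-(h+1)r-1 .
\end{equation}
Since $F(\zeta)=0$, the break gives $\zeta^{qr}W_q(k)+\zeta^\sigma\overline{W_q(k')}=0$. Let $J,\ell_j$ be attached to $k$, and $J',\ell'_j$ to $k'$. Multiplying by $\zeta^{-qr}(1-\zeta^q)$, we obtain a congruence of multisets modulo $p$:
\begin{multline*}
\{jr\}_{0\le j\le J}\cup\{-(h+1+j)r-\ell'_jq\}_{0\le j\le J'}\\
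\equiv\{jr+\ell_jq\}_{0\le j\le J}\cup\{-(h+1+j)r\}_{0\le j\le J'}.
\end{multline*}
By~\eqref{eq:kk} we have $J+J'+h+1<p$, so the first and the last of these four multisets are disjoint modulo $p$. Hence~\eqref{eq:ends} holds, and $k$ is $q$-balanced. Now Lemma~\ref{lem:key}(i) gives $p=\ell_0+\ell_J<(k+r)/q+2$. Thus $k>(p-2)q-r$, contrary to~\eqref{eq:kk}.

\subsubsection*{Case 2: $\sigma\le s<qr$}
Then $s'-s=qr-\sigma=\lambda-p+1$.

\subsubsection*{Case 3: $s<\min\{\sigma,qr\}$}
Then $s$ starts a break of $F$ that is at least as long. So it suffices to treat a break $(s,s')$ of $F$, and by symmetry we may take $s<\sigma/2<(p-1)r$. Let $j_0\ge0$ be the least integer with $k=s-j_0r<(p-1)q$. The rows $j<j_0$ of $F$ are complete and contribute $0$ at $\zeta$, so $W_q(k)=0$.

If $k<0$, then $s\ge(j_0-1)r+(p-1)q$ and $s'\le j_0r$. Hence $s'-s\le r-(p-1)q<\lambda-p+1$.

If $k\ge0$, then the consecutive elements $t\le k<t'$ of $\langle q,r\rangle$ form a balanced pair. We have $t'=iq+jr$ with $i<p$ and $j+j_0\le\lfloor s/r\rfloor+1<p$. So $t'+j_0r$ is an exponent of $F$, and $s'-s\le t'-k\le t'-t$.
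\end{proof}

\begin{lemma}
\label{lem:pairs}
Let $(s,s')$ be a balanced pair with $p-1+s'-s>\lambda$. Then $\lambda<p-1$ and $s+s'=2k_q$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:key} with $b=q$ and $k=s$. Put $s_j=\ell_jq+jr$ for $0\le j\le J$, and $E(y)=yr-z(y)q$. Then
$$
2s_j=pq+Jr-E(J-2j).
$$
With $s''=\min_js_j$ we have $s=\max_js_j-q$ and $s'=\min\{s'',(J+1)r\}$. Since $E$ is an odd function, $s+s''=(p-1)q+Jr$. By~\eqref{eq:lambda}, the hypothesis therefore says that
\begin{equation}
\label{eq:hyp}
s'+s''-Jr>(h+1)r .
\end{equation}

Suppose that $s''>(J+1)r$. Then $\ell_Jq>r$, so $\ell_J=a+1$. By Lemma~\ref{lem:key}(iii) we have $Nr=(p-1)q+mp$ with $m$ odd, and
$$
N(E(y)+mp)=(y+N)mp+qe(y),
$$
where $e$ permutes $\cY$. Moreover, $q-mp-E(J-2j)=2(s_j-(J+1)r)$ is an even integer strictly between $0$ and $2q$. Thus $|E(y)+mp|\le q-2$ on $\cY$. Choosing $y$ with $e(y)=J\sgn m$, we get $2p+Jq\le N(q-2)$, that is, $N\le h$. But $s''\le s+q<s'+r$, so
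$$
s'+s''-Jr<(N+1)r\le(h+1)r,
$$
contrary to~\eqref{eq:hyp}.

Hence $s'=s''$. From $Jr\le s<s'\le(J+1)r$ we obtain $Jr<(p-1)q<Nr$. Thus $J=J_q$ and $s+s'=2k_q$. Also,~\eqref{eq:hyp} gives $h+1<N$. Both sides are odd, so $(h+1)r\le Jr<(p-1)q$, which means that $\lambda<p-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

If $\lambda>p-1$, then $g(\Psi_n)=\lambda$ by Lemmas~\ref{lem:reduce} and~\ref{lem:pairs}.

Let $\lambda<p-1$. Then $J_q\ge h+1$, so $0<k_q<(p-1)q$. Let $s<k_q<s'$ be consecutive elements of $\langle q,r\rangle$. By Lemma~\ref{lem:pairs} no other pair can be balanced. By Lemma~\ref{lem:central} this one is balanced exactly when $(p,q,r)$ is special. In that case $s'-s=2(s'-k_q)$, by Lemma~\ref{lem:pairs}, and this is the least positive value of
$$
2(iq+jr-k_q)=(2i-p+1)q-(J_q-2j)r,\qquad 0\le i<p,\quad j\ge0 .
$$
For $j<0$ this expression is negative. Hence $s'-s=\Delta$ by~\eqref{eq:Delta}, and Lemma~\ref{lem:reduce} completes the proof. \qed

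\section{Special triples}

\subsection{Preparations}

In this section we assume that $\lambda<p-1$, that is, $(h+1)r<(p-1)q$. It follows that
\begin{equation}
\label{eq:range}
J_q\ge h+1\ge3,\qquad q\le2p-3,\qquad p\ge7 .
\end{equation}

Let $b$ be as in Lemma~\ref{lem:central}, with $J_b\ge1$. We use the notation of Section~\ref{sec:cuts} for $k=k_b$. Then $J=J_b$, and $z(J-2j)=2\ell_j-p$ makes sense whether or not $k_b$ is balanced. For $y\in\cY$ the number $z(y)$ is the odd integer nearest to $yr/b$. Thus $|z(y)|\le p-2$, and
$$
E(y)=yr-z(y)b
$$
satisfies $|E(y)|<b$. By Lemma~\ref{lem:central} and~\eqref{eq:ends}, the triple $(p,q,r)$ is special if and only if, as multisets,
\begin{equation}
\label{eq:test}
\{E(y):~y\in\cY\}\equiv\{yr:~y\in\cY\}\pmod p .
\end{equation}
Separating $|y|\le J$ from $|y|\ge N$ in~\eqref{eq:Delta}, we also obtain
\begin{equation}
\label{eq:Delta2}
\Delta=\min\Bigl\{b-\max_{y\in\cY}|E(y)|,\ Nr-(p-1)b\Bigr\}.
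\end{equation}

\subsection{Proof of Theorem~\ref{thm:list}: sufficiency}

For each family we check that the triple is special and compute $\Delta$. The stated value of $g(\Psi_n)$ then follows from Theorem~\ref{thm:gap}.

\subsubsection*{Families \textup{(I)} and \textup{(II)}}
Take $b=q$ and put $P=p+\varepsilon$. The positive odd integer $M$ divides $2P+m$ in (I) and $P+2m$ in (II), so it is coprime to $P$. Also $Mr\equiv\varepsilon q\pmod p$, so $p\nmid M$. We have
$$
Mr-(p-1)q=(1+\varepsilon)q+mp .
$$
If $\varepsilon=m=-1$, this shows that $M=J$. Otherwise the right side lies in $[p,2r)$, so $M=N$. This is obvious unless $\varepsilon=m=1$. In that case $M$ is a proper divisor of $2p+3$ or an odd divisor of $p+3$. Hence $M\le(2p+3)/3$, and $2r>(2p+3)q/M\ge3q>2q+p$, as required. In all cases $Nr-(p-1)q\ge p$.

For odd $y$ with $|y|<M$, let $e(y)$ be the odd integer in $(-M,M)$ congruent to $Py$ modulo $M$. If $M=J$, put also $e(\pm M)=\pm M$. Then $e$ permutes $\cY$, the integer $z=(Py-e(y))/M$ is odd, and
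$$
M(yr-zq)=myp+qe(y).
$$

In (I), put $\alpha=(2p-q)/M$. The number $my+2e(y)$ is an odd multiple of $M$, and by its size it equals $M\sgn e(y)$. So $yr-zq=\pm(p-\alpha|e(y)|)$, and $h\le p-\alpha|e(y)|\le p-\alpha$.

In (II), put $\alpha=(2q-p)/M$, so that $\alpha<p$. Similarly $e(y)+2my=M\sgn(my)$. So $yr-zq=\pm(q-\alpha|y|)$, and $-h\le q-\alpha|y|\le q-\alpha$.

In both cases $|yr-zq|<q$, so $z=z(y)$. Therefore $E(y)\equiv\varepsilon e(y)r\pmod p$, and~\eqref{eq:test} holds. The upper bounds above are attained, so~\eqref{eq:Delta2} gives $\Delta=h+\alpha$ in (I) and $\Delta=\alpha$ in (II).

\subsubsection*{Families \textup{(III)} and \textup{(IV)}}
If $(q,r)=(2p-3,2p-1)$, then $[iq]_r=-2i$ for $|i|<p/2$. The triple is special and $\Delta=1$.

In the other cases write $r=2p-D$, $b=r-q=2f$ and $r-p=Af$. Then $A\ge3$ is odd, $f$ is even, $p\nmid b$ and $r=Ab+D>4f$. Either $|D|=1$ or $(D,f)=(3,2)$. From $(p-1)b=(r+D-2)f$ we get $J_b=f-1$ and $Nr-(p-1)b>b$. As $(f-1)|D|<b$, we have $z(y)=Ay$ and $E(y)=Dy\equiv-yr\pmod p$. So~\eqref{eq:test} holds, and $\Delta=2f-(f-1)|D|$. This equals $f+1$ in (III) and $1$ in (IV).

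\subsection{Proof of Theorem~\ref{thm:list}: necessity}

Let $(p,q,r)$ be special and take $b=\min\{q,r-q\}$. Then $a\ge2$. Also $p\nmid b$, since $b<2p$ and $r-q$ is even.

If $J_b=-1$, then $b=r-q$ and $(p-2)b<q\le2p-3$. This forces $b=2$ and $q=2p-3$, which is in (IV). Otherwise $k_b$ is $b$-balanced, and we apply Lemma~\ref{lem:key}(ii).

\subsubsection*{Alternative \textup{(A)}}
Here $A=z(1)$ is odd and $A\ge3$. With $D=r-Ab$ we have $E(y)=Dy$, so
$$
AJ<p,\qquad J|D|<b,\qquad Ab+2D\equiv0\pmod p .
$$
If $b=q$, then $Ah+2D$ is an even multiple of $p$, while $|Ah+2D|<AJ+2q/J<2p$ by~\eqref{eq:range}. Hence $D=-Ah/2$, and $r=A(p+q)/2$ is composite, a contradiction.

So $b=r-q=2f$, say, and $r>4f$. Now $p\mid Af+D$ and $0<Af+D=q-(A-2)f<2p$. Hence
$$
p=Af+D,\qquad r=p+Af=2p-D,
$$
so that $f$ is even and $D$ is odd. The definition of $J$ reads
$$
Jr<(r+D-2)f<(J+2)r .
$$
If $J\ge f+1$, then $D>2$, contrary to $J|D|<2f$.

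Suppose that $J=f-2-d$ with $d\ge1$ odd. Then $dr<(2-D)f$, so $D\le1-4d$. Also $J(|D|-2)<2d+4$. The value $D=-3$ is impossible, as it gives $6f-3\le r<5f$ with $f\ge4$. This leaves $J=1$ and $(f,D)\in\{(4,-5),(4,-7),(6,-11)\}$. Now $r=2Af+D<(2-D)f/d$ gives
$$
(q,r)\in\{(11,19),(9,17),(25,33),(13,25)\}.
$$
The only prime triple obtained is $(7,11,19)$, for which $\lambda>p-1$.

Thus $J=f-1$ and $(f-1)|D|<2f$. Either $|D|=1$, which is (III), or $f=2$ and $|D|=3$. In the latter case $D=3$ by~\eqref{eq:range}, and $p=2A+3\equiv1\pmod4$, which is in (IV).

\subsubsection*{Alternative \textup{(B)}}
Write $M_b$ for the integer $M$ in (B), and put $P=p+\varepsilon$. Since $e$ takes the value $1$, we have $\gcd(M_b,P)=1$. We first pass from $b$ to $q$.

For odd $y$ with $|y|\le J_b$, both $yr/b$ and $yP/M_b$ lie in $[z(y)-1,z(y)+1]$. For the other odd $y$, both have absolute value at least $p-1$. Hence $(xb-yr)(xM_b-yP)\ge0$ for all odd $y$ and all even $x$ with $|x|<p$. Put $M=M_b$ if $b=q$, and $M=P-M_b$ if $b=r-q$. Replacing $y$ by $x-y$ in the latter case, we obtain
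\begin{equation}
\label{eq:sides}
(xq-yr)(xM-yP)\ge0
\end{equation}
for the same $x$ and $y$. Moreover, $M$ is odd, $\gcd(M,P)=1$, and
$$
Mr=Pq+mp
$$
for some odd integer $m$. Since $1\le M_b\le p$ and $p\nmid MM_b$, we have $0<M<p$.

From now on $J$, $N$, $z$ and $E$ refer to $b=q$. Taking $x=p-1$ and $y=J,N$ in~\eqref{eq:sides}, we get $J\le M\le N(p+1)/(p-1)$. As $M<p$ is odd, $M\in\{J,N\}$. In particular,
$$
h<M<p .
$$
For odd $y$ with $|y|<M$, taking $x=z(y)\pm1$ in~\eqref{eq:sides} shows that the odd integer $e=Py-Mz(y)$ lies in $[-M,M]$. It satisfies $myp+qe=ME(y)<Mq$.

Define $c\in[1,M-1]$ by $cP\equiv-\sgn m\pmod M$. Then
\begin{equation}
\label{eq:qc}
q\equiv|m|cp\pmod M .
\end{equation}
Let $0<w,t<M$ and $t\equiv wc\pmod M$. For $y=(2t-M)\sgn m$ we have $e\equiv-2w\pmod M$, so $e=M-2w$. The last inequality becomes
\begin{equation}
\label{eq:star}
|m|p(2t-M)<2wq .
\end{equation}
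We recall that $q<2p$.

Suppose that $c>M/2$, and put $\kappa=|m|(2c-M)$. By~\eqref{eq:qc} and by~\eqref{eq:star} with $w=1$, the number $2q-\kappa p$ is a positive multiple of $M$. As $\kappa$ is odd and $2q-3p<h<M$, we have $\kappa=1$. Thus $|m|=1$, and $M$ divides both $2q-p$ and $P+2m$. Their difference $2h-\varepsilon-2m$ is odd and lies in $(0,3M)$, so it equals $M$. This is (II).

Suppose now that $c<M/2$. Write $M=wc+d$ with $1\le d\le c$. Then $w\ge2$, and $d<c$ unless $c=1$. By~\eqref{eq:star},
\begin{equation}
\label{eq:star2}
|m|p(wc-d)<2wq<4wp .
\end{equation}

We first exclude $c=1$, where $w=M-1$ and $d=1$.
\begin{itemize}
\item If $|m|=1$, then~\eqref{eq:qc} gives $M\mid h$, which is impossible.
\item If $|m|\ge5$, then~\eqref{eq:star2} and $q\le p+M-1$ give $(3M-8)p<2(M-1)^2$. As $p\ge\max\{7,M+2\}$, we get $M=3$, $p=7$ and $q=9$, which is not prime.
\item Let $|m|=3$, so that $M\ne3$ by~\eqref{eq:qc}. Since $M\mid p+\varepsilon+\sgn m$ and $M\nmid p$, we have $m=3\varepsilon$ and $h\equiv2p\equiv-4\varepsilon\pmod M$. The even multiple $h+4\varepsilon$ of $M$ lies in $[-2,M+3]$, so it is $0$. Then $Mr=p^2-4$, which is impossible for a prime $r>p+2$.
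\end{itemize}

Thus $c\ge2$. Then $wc-d\ge2w-1$, and~\eqref{eq:star2} forces $|m|=1$. If $c=2$, then $M$ divides $2p-q$ and $2P+m$, hence also $2h+2\varepsilon+m$. This number is odd and lies in $(0,3M)$, so it equals $M$. This is (I).

It remains to consider $3\le c<M/2$. Put $\theta=c\varepsilon+m$. We have
\begin{equation}
\label{eq:cong}
cp+\theta\equiv0,\qquad h\equiv(c-1)p,\qquad ch+(c-1)\theta\equiv0\pmod M,
\end{equation}
and~\eqref{eq:star2} reads
\begin{equation}
\label{eq:star3}
\bigl(w(c-2)-d\bigr)p<2wh .
\end{equation}
These conditions bound $M$, as follows.
\begin{itemize}
\item Let $c=3$, so that $M\ge7$ and $\theta\in\{\pm2,\pm4\}$. The even multiple $3h+2\theta$ of $M$ is nonzero and lies in $[-2,3M+5]$, so it equals $2M$. Hence $M\equiv\theta\pmod3$ and $(3p+\theta)/M\equiv1\pmod6$. As $p>M$, we get $3p\ge7M-\theta$. Now~\eqref{eq:star3} gives $(w-d)(7M-\theta)<4w(M-\theta)$, that is, $M<8d-\theta$. So $M\in\{7,11,17\}$.
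\item Let $c=4$, so that $M\ge9$ and $\theta\in\{\pm3,\pm5\}$. Both $4h+3\theta$ and $4p+\theta$ are odd multiples of $M$. If $M>11$, the first is at most $3M$ and the second is at least $5M$. Then~\eqref{eq:star3} gives $(2w-d)(5M-\theta)<6w(M-\theta)$, that is, $M<6d-\theta$. So $M\in\{9,11,15,19\}$.
\item Let $c\ge5$. Then~\eqref{eq:star2} gives $w(c-4)<d<c$. As $M$ is odd, $(c,M)$ is $(5,13)$, $(5,19)$ or $(6,17)$.
\end{itemize}
For each of these ten pairs,~\eqref{eq:star3} with $h\le M-1$ bounds $p$. The table lists the primes $p>M$ below this bound that satisfy~\eqref{eq:cong} for some $\theta=\pm c\pm1$, with the resulting $h\in[1,M-1]$.
$$
\begin{array}{c|c|l}
(c,M)&p<&(p,h)\\ \hline
(3,7)&24&(11,1),\ (13,5),\ (17,6)\\
(3,11)&60&(17,1),\ (19,5),\ (41,5),\ (47,6)\\
(3,17)&54&(29,7),\ (41,14)\\
(4,9)&11&\text{none}\\
(4,11)&40&(13,6),\ (29,10),\ (31,5),\ (37,1)\\
(4,15)&28&\text{none}\\
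(4,19)&29&(23,12)\\
(5,13)&16&\text{none}\\
(5,19)&22&\text{none}\\
(6,17)&22&(19,10)
\end{array}
$$
The number $q=p+h$ is prime for only four entries. Of these, $(47,6)$ and $(19,10)$ violate~\eqref{eq:star3}, and $(17,6)$ gives $r=55$. The entry $(13,6)$ gives $(p,q,r)=(13,19,23)$, which is in (IV). \qed

\subsection{Proof of Corollary~\ref{cor:bound}}

By Theorem~\ref{thm:gap} we need only consider special triples.

In (I), put $\alpha=(2p-q)/M$, which is odd, and $\gamma=2\varepsilon+m$. Then $p=h+\alpha M$, $M=2h+\gamma\ge3$, and
$$
4p+1-3g(\Psi_n)=(\alpha-1)(M-3)+\gamma+1 .
$$
This is nonnegative if $\gamma\ge-1$. If $\gamma=-3$, then $M\ge5$, and $\alpha\ge3$ because $p\ne3h-3$. So it is again nonnegative.

In (II) we have $M=2h+3$ or $M=J_q+2$, so $M\ge5$. Hence
$$
g(\Psi_n)=p+\frac{p+\varepsilon+2m}{M}\le p+\frac{p+3}{5}<\frac{4p+1}{3}.
$$
In (III) we have $(r-q)/2\le(r-p)/3\le(p+1)/3$, and (IV) is clear.

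For given $p$, a triple in (I), (II) or (III) is determined by a choice of signs and a divisor of one of $2p\pm1$, $2p\pm3$, $p\pm1$, $p\pm3$. Summing the divisor function over the integers up to $2x^{1/3}+3$, we obtain the second assertion. \qed

\section{Counting the exceptional integers}

\subsection{Preparations}

By Theorem~\ref{thm:gap}, the sets $\cE_3$ and $\cR_3$ correspond to the points with prime coordinates in the regions
\begin{align*}
\Omega_E&=\{2<u<v<w:~1/v+1/w>1/(u-1)\},\\
\Omega_R&=\{2<u<v<w:~v<4(u-1),\ w<u^2\}.
\end{align*}
Note that $\Omega_E\subseteq\Omega_R$. Let $x$ be large, put $X=\log x$, and let $\Omega$ be the part of either region on which $x^{9/10}<uvw\le x$. On $\Omega$ we have $uvw<4u^4$, so $u>x^{1/5}$.

Every line parallel to a coordinate axis meets $\Omega$ in an interval. By the prime number theorem, an interval $I\subseteq[x^{1/5},U]$ contains $\int_Idt/\log t+O(UX^{-10})$ primes. We use this to replace the sums over $r$, $q$ and $p$, in this order, by integrals. The total error is
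$$
\ll X^{-10}\Biggl(\,\sum_{p,q\le x}\frac{x}{pq}+\sum_{p\le x}p\cdot\frac{x}{p^2}+\int_1^xv\cdot\frac{x}{v^2}\,dv\Biggr)\ll xX^{-8}.
$$
So each of the two counting functions equals
\begin{equation}
\label{eq:int}
\iiint_\Omega\frac{du\,dv\,dw}{\log u\,\log v\,\log w}+O(xX^{-8}).
\end{equation}
We write $t=uvw$, $T=\log t$ and $\xi=\log(v/u)$.

\subsection{Proof of Theorem~\ref{thm:count}}

For $\cE_3$, put $\eta=\log(w/u)$. Then $du\,dv\,dw=\frac13\,dt\,d\xi\,d\eta$, and the defining inequality becomes $e^{-\xi}+e^{-\eta}>u/(u-1)$. Thus $(\xi,\eta)$ lies in
$$
\Sigma=\{0<\xi<\eta:~e^{-\xi}+e^{-\eta}>1\}.
$$
By symmetry in $\xi$ and $\eta$, the area of $\Sigma$ is
$$
-\frac12\int_0^\infty\log(1-e^{-\eta})\,d\eta=\frac12\sum_{k\ge1}\frac1{k^2}=\frac{\pi^2}{12}.
$$
On $\Sigma$ we have $\xi\ll e^{-\eta}$. So $\eta^2$ is integrable over $\Sigma$, and the part with $\eta>10\log X$ has area $O(X^{-10})$.

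On the remaining part, replacing $u/(u-1)$ by $1$ changes the range of $\xi$ by a set of measure $O(x^{-1/5})$. There the numbers $\log u$, $\log v$ and $\log w$ are $T/3+O(\eta)$ and have sum $T$. Hence the integrand in~\eqref{eq:int} is $27T^{-3}+O(\eta^2T^{-5})$, and
$$
\#\cE_3(x)=\int_{x^{9/10}}^x\left(\frac13\cdot\frac{\pi^2}{12}\cdot\frac{27}{T^3}+O(T^{-5})\right)dt+O(xX^{-8}).
$$
This gives the first formula.

For $\cR_3$, put $\beta=(\log u)/T$, so that $du\,dv\,dw=T\,dt\,d\xi\,d\beta$. The condition $u<v<4(u-1)$ becomes $0<\xi<\log4+O(x^{-1/5})$. With $s=\xi/T$, the condition $v<w<u^2$ becomes $(1-s)/4<\beta<(1-2s)/3$. Hence
$$
\#\cR_3(x)=\int_{x^{9/10}}^x\frac1{T^2}\int_0^{\log4}G(\xi/T)\,d\xi\,dt+O(xX^{-8}),
$$
where
$$
G(s)=\int_{(1-s)/4}^{(1-2s)/3}\frac{d\beta}{\beta(\beta+s)(1-2\beta-s)}.
$$
The function $G$ is smooth near $0$. At $s=0$ its integrand has the primitive $-1/\beta-2\log(1/\beta-2)$, so $G(0)=1+\log4$. Also at $s=0$, the integrand equals $32$ at $\beta=1/4$ and $27$ at $\beta=1/3$, and its derivative in $s$ is half of its derivative in $\beta$. Therefore
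$$
G'(0)=-\frac23\cdot27+\frac14\cdot32+\frac{27-32}{2}=-\frac{25}{2}.
$$
The inner integral is thus $c_0-25(\log2)^2/T+O(T^{-2})$. Integration over $t$ gives the second formula. \qed

\section{Recapitulation of the results}
\label{sec:recap}

Concerning the paper~\cite{HLLP}:
\begin{itemize}
\item The maximum gap $g(\Psi_n)$ is found in closed form for every ternary $n$ (Theorems~\ref{thm:gap} and~\ref{thm:list}).
\item The upper bound in~\eqref{eq:HLLP} is replaced by $\max\{(4p+1)/3,\lambda\}$, which is attained. The lower bound is exact apart from $O(x^{1/3}\log x)$ integers $n\le x$ (Corollary~\ref{cor:bound}).
\end{itemize}

Concerning the results on gaps in~\cite{CCLMS}:
\begin{itemize}
\item The inclusion $\cE_4\subseteq\cE_3$ is an equality (Theorem~\ref{thm:gap}).
\item The bounds~\eqref{eq:oldE}, which differ by a factor of $\log x$, are replaced by an asymptotic formula (Theorem~\ref{thm:count}).
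\item The error term in~\eqref{eq:oldR} has exact order $x/(\log x)^3$, and its constant is determined (Theorem~\ref{thm:count}).
\end{itemize}

\end{document}
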